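\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{proposition}[thm]{\bf Proposition}
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{corollary}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{problem}[thm]{\bf Problem}
\newtheorem{question}[thm]{\bf Question}
\newtheorem{example}[thm]{\bf Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\chr}{char}
\newcommand{\mc}{\tau_{\max}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HH}{\widetilde{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\PS}{\textup{\textbf{PSPACE}}}
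\newcommand{\NP}{\textup{\textbf{NP}}}

\begin{document}

\title{Minimal vertex covers and the complexity of Betti tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(G) \subseteq S = K[x_1,\dots,x_n]$ be the edge ideal of a graph $G$. The projective dimension of $S/I(G)$ is at least the largest size of a minimal vertex cover, and its regularity is at least the induced matching number. We prove that, over every field, deciding equality in either bound is \PS-complete. So is deciding whether $S/I(G)$ is Cohen--Macaulay, or Gorenstein. In contrast, we show that the (sequentially) Cohen--Macaulay property can be decided in time polynomial in $n$ and the number of minimal vertex covers. More generally, one can decide in polynomial time whether a monomial ideal has a linear resolution, or is componentwise linear, and if so compute its Betti table.
\end{abstract}

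\maketitle

\section{Introduction}
Since edge ideals were introduced by Villarreal \cite{V}, a guiding aim of the subject has been to read their homological properties from the underlying graphs. This has been achieved for many classes of graphs (see \cite{Ha} and \cite[Chapter 9]{HHbook}), but not for graphs in general.

Let $G$ be a finite simple graph on the vertices $x_1,\dots,x_n$, none of which is isolated. Let $K$ be a field, let $S = K[x_1,\dots,x_n]$, and let
$$I(G) = \langle x_ix_j ~\big|~ \{x_i,x_j\} \in E_G\rangle \subseteq S.$$
The size of the Betti table of $S/I(G)$ is given by its projective dimension $\pd(G)$ and its regularity $\reg(G)$. Write $\mc(G)$ for the largest size of a minimal vertex cover and $\nu(G)$ for the induced matching number. Then
\begin{equation}\label{eq.basic}
\pd(G) \ge \mc(G) \quad\text{and}\quad \reg(G) \ge \nu(G).
\end{equation}
H\`a and Hibi \cite{HH} studied the possible pairs $(\pd(G),\reg(G))$ by means of these bounds and of graphs that attain them, and Erey and Hibi \cite{EH} continued this study for bipartite graphs. Both bounds are attained by chordal graphs \cite{FVT, HVT}. The first is attained by all sequentially Cohen--Macaulay graphs, and for unmixed graphs it is attained exactly when $G$ is Cohen--Macaulay. We take up the question that underlies this approach.

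\begin{question}\label{question}
Can the graphs with equality in (\ref{eq.basic}), and in particular the Cohen--Macaulay graphs, be recognized from their edges or from their minimal vertex covers? Are there graph-theoretic formulas for $\pd(G)$ and $\reg(G)$?
\end{question}

The answer turns out to depend entirely on whether the edges or the covers are given. Our first main result settles the complexity of the problem in the first case.

\medskip
\noindent\textbf{Theorem \ref{thm.pspace}.} Fix any field $K$. Each of the following properties of a graph $G$ is \PS-complete to decide:
\begin{enumerate}
\item $\pd(G) = \mc(G)$;
\item $\reg(G) = \nu(G)$;
\item $G$ is Cohen--Macaulay;
\item $G$ is sequentially Cohen--Macaulay;
\item $G$ is Gorenstein.
\end{enumerate}
The same holds for the inequalities $\pd(G) \le k$ and $\reg(G) \le k$, with $k$ part of the input.
\medskip

Covering, matching, domination and chromatic numbers can all be computed within the polynomial hierarchy. Thus, unless this hierarchy equals \PS, no formula that can be evaluated in polynomial time expresses $\pd(G)$ or $\reg(G)$ through such invariants, even over one fixed field. Unless $\NP = \PS$, neither the Cohen--Macaulay property nor its failure has short, efficiently checkable certificates. In this sense the classifications of Cohen--Macaulay bipartite and chordal graphs \cite{HHbip, HHZ} cannot be extended to all graphs.

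Theorem \ref{thm.pspace} follows from Theorem \ref{thm.sim}, which encodes the invertibility of an exponentially large matrix, described by a Boolean circuit, in the Betti table of a small graph. The same construction has an unconditional consequence. Betti numbers of edge ideals are known to depend on the characteristic \cite{Ka}. We show that exponentially many primes in a row can disagree with characteristic zero.

\medskip
\noindent\textbf{Corollary \ref{cor.char}.} For every integer $T \ge 2$ there is a graph on $O(\log^4 T)$ vertices which is Gorenstein if $\chr K = 0$ or $\chr K > T$, and is not Cohen--Macaulay otherwise.
\medskip

Our second main result shows that the difficulty disappears, for the (sequentially) Cohen--Macaulay property, once the minimal vertex covers are listed. Their complements are the facets of the independence complex, and the result holds for arbitrary simplicial complexes.

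\medskip
\noindent\textbf{Theorem \ref{thm.alg}.} Fix any field $K$. There are deterministic algorithms for the following tasks.
\begin{enumerate}
\item Given the facets of a simplicial complex, decide whether it is Cohen--Macaulay and whether it is sequentially Cohen--Macaulay, in time polynomial in the numbers of vertices and facets.
\item Given the generators of a monomial ideal, decide whether it has a linear resolution and whether it is componentwise linear, and if so compute its graded Betti table, in time polynomial in the numbers of variables and generators and in the largest degree of a generator.
\end{enumerate}
\medskip

No bound on the dimension or the degree is assumed. For ideals generated in degree 2, Fr\"oberg's theorem \cite{Fr} gives a fast test for linearity. In bounded dimension Reisner's criterion gives a polynomial test for the Cohen--Macaulay property, but in general it involves exponentially many faces. By comparison, shellability is \NP-complete already in dimension 2 \cite{GPPTW}. Theorem \ref{thm.alg} rests on a numerical criterion which uses one explicit point for each facet; see Theorem \ref{thm.crit} and Corollary \ref{cor.pure}.

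The closest earlier results that we know concern a single homology group of a flag complex. Deciding whether it is nonzero was shown to be \NP-hard by Adamaszek and Stacho \cite{AS}. In characteristic zero it was shown to be $\mathbf{QMA}_1$-hard by Crichigno and Kohler \cite{CK}, and \PS-complete by Rudolph \cite{Ru}. From \cite{CK} we borrow the idea of representing a bit by a triangle. The properties in Theorem \ref{thm.pspace} involve all links or all induced subgraphs, and our construction is designed to control these in all degrees and over all fields. To our knowledge, none of these properties was known to be \PS-hard, and no polynomial algorithm was known for the tasks in Theorem \ref{thm.alg}.

The paper is organized as follows. Section \ref{sec.prelim} fixes notation and recalls the standard results that we use. In Section \ref{sec.circuit} we turn a Boolean circuit into a graph with prescribed homology. Section \ref{sec.hard} contains the proofs of Theorem \ref{thm.pspace} and Corollary \ref{cor.char}. Section \ref{sec.alg}, which is independent of the two preceding sections, proves Theorem \ref{thm.alg}.

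\section{Graphs, simplicial complexes and algebraic invariants}\label{sec.prelim}
Our references for this section are \cite{HHbook, St}. Homology is reduced and has coefficients in $K$. A complex is \emph{acyclic} if all its homology vanishes. Note that $\HH_{-1}(\{\emptyset\}) = K$. We write $G[W]$ and $\Delta[W]$ for induced subgraphs and subcomplexes, $x_\sigma = \prod_{i\in\sigma}x_i$, and $\mm = (x_1,\dots,x_n)$.

\begin{defn}
The \emph{independence complex} $\Ind(G)$ consists of the independent sets of $G$. A complex is \emph{flag} if its minimal nonfaces have two elements, that is, if it is an independence complex. The graph $G$ is \emph{unmixed} if $\Ind(G)$ is pure.
\end{defn}

The Stanley--Reisner ring $K[\Ind(G)]$ is $S/I(G)$, and we attribute properties of this ring to $G$. If $G$ is unmixed then $\mc(G) = n - \dim S/I(G)$. In that case, by the Auslander--Buchsbaum formula, $\pd(G) = \mc(G)$ if and only if $G$ is Cohen--Macaulay.

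Hochster's formula states that $\beta_{i,j}(K[\Delta]) = \sum_{|W| = j}\dim_K \HH_{j-i-1}(\Delta[W])$. It gives
\begin{gather}
\reg(G) = \max\{ j ~\big|~ \HH_{j-1}(\Ind(G[W])) \ne 0 \text{ for some } W \subseteq V_G\}, \label{eq.reg}\\
\HH_{j-1}(\Delta) \ne 0 \ \Longrightarrow\ \depth K[\Delta] \le j. \label{eq.depth}
\end{gather}
If the link of every face of $\Delta$, including $\emptyset$, has the homology of a sphere of the same dimension as that link, then $K[\Delta]$ is Gorenstein \cite[Theorem II.5.1]{St}.

\begin{defn}\label{def.scm}
For a complex $\Delta$ on $[n]$, let $I_d$ be the intersection of the primes $(x_i \mid i \notin F)$ over the facets $F$ with $|F| \ge d$, where an empty intersection is $S$. The complex is \emph{sequentially Cohen--Macaulay} if every nonzero module $I_{d+1}/I_d$ is Cohen--Macaulay.
\end{defn}

This is the usual notion \cite[Section III.2]{St}, and for pure complexes it is the Cohen--Macaulay property. An ideal is \emph{componentwise linear} if, for each $j$, its elements of degree $j$ generate an ideal with a linear resolution. By \cite{ER, HHcl}, the ideal $(x_{[n]\setminus F} \mid F \text{ is a facet of }\Delta)$ has a linear resolution if and only if $\Delta$ is Cohen--Macaulay, and is componentwise linear if and only if $\Delta$ is sequentially Cohen--Macaulay. All of these properties depend only on the characteristic of $K$.

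Recall that \PS\ is the class of problems decidable in polynomial space. Hardness refers to polynomial-time many-one reductions.

\begin{proposition}\label{prop.in}
For a fixed field $K$, all problems in Theorem \ref{thm.pspace} belong to \PS.
\end{proposition}

\begin{proof}
The rank over $K$ of an $N\times N$ matrix with entries $0,\pm1$ can be computed by uniform circuits of depth $(\log N)^{O(1)}$ \cite{Mu}, and hence in space $(\log N)^{O(1)}$ \cite{Bo}. The boundary matrices of a complex on $n$ vertices have at most $2^n$ rows and columns. If faces can be recognized in polynomial space, then the entries can be recomputed whenever they are needed, so the dimensions of the homology groups can be found in polynomial space.

By Hochster's formula this gives the Betti table of $S/I(G)$. Exhaustive search gives $\mc(G)$, $\nu(G)$ and $\dim S/I(G)$. These data decide every property except (4). For (4), use the fact that a complex is sequentially Cohen--Macaulay if and only if all its pure skeleta are Cohen--Macaulay \cite{Du}, and treat each pure skeleton in the same way.
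\end{proof}

\section{Boolean circuits and the homology of $\Ind(G)$}\label{sec.circuit}
In this section we pass from a circuit to a linear system, from the linear system to a simplicial complex, and from the complex to a graph.

A \emph{circuit} $C$ will be a Boolean circuit with gates of fan-in at most 2, with one output gate, and with inputs $(y,y') \in \{0,1\}^s\times\{0,1\}^s$. Its \emph{size} is the total number of inputs and gates. It defines the $2^s\times 2^s$ matrix $A_C = (C(y,y'))$.

\begin{defn}
A \emph{cubical system} is a partition of $\{0,1\}^m$ into subcubes $Q_1,\dots,Q_q$, each obtained by fixing some coordinates, together with subsets $L_1,\dots,L_q \subseteq [m]$. For $x \in Q_e$ put $L(x) = L_e$. A \emph{solution} over $K$ is a function $c: \{0,1\}^m \to K$ such that
\begin{equation}\label{eq.sys}
\sum_{P \subseteq L(x)} (-1)^{|P|}\, c(x^P) = 0 \quad\text{for all } x \in \{0,1\}^m,
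\end{equation}
where $x^P$ is obtained from $x$ by changing the coordinates in $P$.
\end{defn}

Thus the equation at $x$ is $c(x) = 0$ if $L(x) = \emptyset$, and $c(x) = c(x^{\{i\}})$ if $L(x) = \{i\}$.

\begin{lemma}\label{lem.program}
From a circuit $C$ of size $g$ one can construct, in polynomial time, a cubical system with $m,q = O(g)$ whose solution space over any field is isomorphic to $\ker(\Id - A_C)$.
\end{lemma}

\begin{proof}
Take three $s$-bit registers $y,y',y''$ and one further bit for each gate of $C$. Consider the following list of instructions.
\begin{enumerate}
\item One idle instruction.
\item For $i = 1,\dots,s$: assign $y'_i := 0$, assign $y''_i := 0$, and \emph{branch} on $(y'_i,y''_i)$.
\item For each gate, in topological order: assign to its bit the value of the gate, computed from the bits that feed it.
\item \emph{Test} the bit of the output gate.
\item For $i = 1,\dots,s$: assign $y_i := y'_i$.
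\end{enumerate}
Append idle instructions until the length is a power of two, $2^\lambda = O(g)$. Label the instructions by a cyclic Gray code, that is, by all words in $\{0,1\}^\lambda$ so that cyclically consecutive labels differ in one bit. A \emph{state} $x \in \{0,1\}^m$ consists of the registers, the gate bits and a label. To \emph{advance} at $x$ means to let $L(x)$ consist of the bit in which the label of $x$ differs from the next label. Define $L(x)$ according to the instruction named by the label of $x$.
\begin{itemize}
\item At an idle instruction, advance.
\item At an assignment to a bit $z$, advance if $z$ already has the required value, and otherwise put $L(x) = \{z\}$. The required value never depends on $z$.
\item At the test, advance if the output bit is $1$, and otherwise put $L(x) = \emptyset$.
\item At a branch, advance if the two bits differ. If both are $1$, put $L(x) = \emptyset$. If both are $0$, let $L(x)$ consist of these two bits.
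\end{itemize}
Each rule reads at most three bits besides the label, so we obtain a cubical system with $q \le 8\cdot 2^\lambda$. At a branch, showing only the two relevant bits, the equations give $c(11) = 0$ and $c(00) = c(10)+c(01)$.

Let $X$ be the set of states at the first instruction. Every equation expresses $c(x)$ through values at later states of the same pass through the list, and a pass ends in $X$. Hence each function on $X$ has a unique extension satisfying the equations at the states outside $X$. For this extension, the equation at a state $x \in X$ with first register $y$ becomes
$$c(x) = \sum_{y' :\, C(y,y') = 1} c(x_{y,y'}).$$
Here $x_{y,y'} \in X$ is the state reached when the branches produce $y'$. It depends only on $y$ and $y'$, since all other bits are overwritten before they are used, and its first register is $y'$. Therefore these equations hold exactly when $c|_X$ is a function of the first register alone and this function is fixed by $A_C$.
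\end{proof}

For the rest of the section fix a cubical system. Let $J$ be the join of the $m$ three-point sets $\{i\}\times\{0,1,*\}$, where $i \in [m]$. Its facets are identified with the words in $\{0,1,*\}^m$. For $x \in \{0,1\}^m$, let $\omega(x)$ be the word obtained by replacing the letters of $x$ in the positions $L(x)$ by $*$. Let $\Omega$ be the set of all words $\omega(x)$. Let $\Lambda$ be the complex obtained from $J$ by removing the facets in $\Omega$ and keeping all smaller faces.

\begin{lemma}\label{lem.lambda}
If the system has only the zero solution over $K$, then $\Lambda$ is acyclic. Otherwise $\HH_{m-1}(\Lambda) \ne 0$.
\end{lemma}

\begin{proof}
The homology of $J$ lies in degree $m-1$ and has as a basis the cycles
$$z_x = \big([1,x_1]-[1,*]\big)\otimes\dots\otimes\big([m,x_m]-[m,*]\big), \qquad x \in \{0,1\}^m.$$
The chain complex of the pair $(J,\Lambda)$ is $K^\Omega$, placed in degree $m-1$. So there is an exact sequence
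$$0 \to \HH_{m-1}(\Lambda) \to \HH_{m-1}(J) \xrightarrow{\ \phi\ } K^\Omega \to \HH_{m-2}(\Lambda) \to 0,$$
and $\Lambda$ has no other homology. The coefficient of $\omega(x)$ in $\sum_{y} (-1)^{y_1+\dots+y_m} c(y)z_y$ is, up to sign, the left-hand side of (\ref{eq.sys}). Thus $\ker\phi$ is isomorphic to the solution space. If it is zero then $\phi$ is bijective, because $|\Omega| \le 2^m$.
\end{proof}

Observe that $\omega(Q_e)$ is a product $T_{e,1}\times\dots\times T_{e,m}$. Indeed, $T_{e,i} = \{*\}$ if $i \in L_e$, and otherwise $T_{e,i}$ is the $i$th projection of $Q_e$.

\begin{defn}\label{def.H}
The graph $H$ of the system consists of
\begin{enumerate}
\item a triangle on $\{i\}\times\{0,1,*\}$ for each $i \in [m]$;
\item a star with center $w_e$ and leaves $v_{e,1},\dots,v_{e,m}$ for each $e \in [q]$;
\item the edges joining $v_{e,i}$ to $(i,a)$ for all $e$, $i$ and $a \in T_{e,i}$.
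\end{enumerate}
It has $3m+q(m+1)$ vertices and $O(mq)$ edges.
\end{defn}

\begin{proposition}\label{prop.H}
If the system has only the zero solution over $K$, then $\Ind(H)$ is acyclic and $\reg(H) < m+q$. Otherwise $\HH_{m+q-1}(\Ind(H)) \ne 0$ and $\reg(H) = m+q$.
\end{proposition}

\begin{proof}
Let $W \subseteq V_H$. For a face $\sigma$ of $J$ contained in $W$, let $Y_e(\sigma)$ be the subgraph of the $e$th star induced on those vertices of $W$ that have no neighbor in $\sigma$. A face of $\Ind(H[W])$ is the union of such a $\sigma$ and one independent set from each $Y_e(\sigma)$. Filtering the augmented chain complex by $|\sigma|$ gives a spectral sequence
$$E^1_{a,b} = \bigoplus_{|\sigma| = a}\HH_{b-1}\big(\Ind Y_1(\sigma) * \dots * \Ind Y_q(\sigma)\big) \ \Longrightarrow\ \HH_{a+b-1}(\Ind(H[W])).$$
Its differential $d^1$ is the alternating sum of the maps induced by the inclusions $Y_e(\sigma) \subseteq Y_e(\sigma\setminus\{u\})$, for $u \in \sigma$.

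If $Y_e(\sigma)$ has an edge, then $\Ind Y_e(\sigma)$ is the disjoint union of the point $w_e$ and a nonempty simplex. Its only homology is $\HH_0 = K$, generated by $[w_e]-[v]$ for any leaf $v$ of $Y_e(\sigma)$, and the inclusions preserve this generator. If $Y_e(\sigma)$ is nonempty and has no edge, then $\Ind Y_e(\sigma)$ is acyclic. If it is empty, then the only homology is in degree $-1$.

By the K\"unneth formula, $E^1_{a,b} = 0$ unless $a \le m$ and $b \le q$. Moreover, the row $b = q$ is the augmented chain complex of
$$\Lambda_W = \{\sigma ~\big|~ Y_e(\sigma) \text{ has an edge for every } e\},$$
which is a simplicial complex or has no faces at all. A face $\sigma$ has a neighbor of every leaf of the $e$th star exactly when $\sigma \in \omega(Q_e)$. Hence $\Lambda_W \subseteq \Lambda$, with equality for $W = V_H$.

It follows that $\HH_{j-1}(\Ind(H[W])) = 0$ for $j > m+q$. For $j = m+q$ this group is a subquotient of $E^2_{m,q} = \HH_{m-1}(\Lambda_W)$, which embeds in $\HH_{m-1}(\Lambda)$ since $\dim\Lambda \le m-1$. Finally, for $W = V_H$ every $Y_e(\sigma)$ contains $w_e$. Then only the row $b = q$ is nonzero, and $\HH_{j+q}(\Ind(H)) \cong \HH_j(\Lambda)$ for all $j$. The assertion now follows from Lemma \ref{lem.lambda} and (\ref{eq.reg}).
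\end{proof}

\section{The equalities $\pd(G) = \mc(G)$ and $\reg(G) = \nu(G)$}\label{sec.hard}
To control the projective dimension, we replace $\Ind(H)$ by a flag manifold, whose links cause no obstruction. The manifold is the boundary of a regular neighborhood of $\Ind(H)$ in a sphere. This is a classical construction, and the point of the next proposition is that few vertices suffice to carry it out.

\begin{proposition}\label{prop.mfd}
Let $H$ be a graph on $N \ge 2$ vertices and let $D \ge N$. One can construct, in time polynomial in $D$, an unmixed graph $G$ on at most $N(2D+|E_H|)$ vertices, with $\dim S/I(G) = D-1$, such that the following hold over every field.
\begin{enumerate}
\item If $\Ind(H)$ is acyclic, then $G$ is Gorenstein.
\item If $\HH_{j-1}(\Ind(H)) \ne 0$ and $j < D-1$, then $\depth S/I(G) \le j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with the boundary of the $D$-dimensional cross-polytope, which is a flag $(D-1)$-sphere, and identify $V = V_H$ with a subset of one facet. Stellarly subdivide the edges that belong to $E_H$, one after another. In the 1-skeleton, subdividing $\{u,v\}$ deletes this edge and adds a vertex adjacent to $u$, $v$ and their common neighbors. The complex stays flag: if $\rho$ forms a clique with the new vertex, then $\rho\cup\{u,v\}$ was a clique before, and hence a face. We obtain a flag $(D-1)$-sphere $\Sigma$ on $2D+|E_H|$ vertices with $\Sigma[V] = \Ind(H)$. Let $U$ be the set of its vertices outside $V$.

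Let $f : |\Sigma| \to [0,1]$ be the sum of the barycentric coordinates at $V$. The level set $f^{-1}(1/2)$ is a union of products of simplices $\sigma\times\tau$, where $\emptyset \ne \sigma \subseteq V$, $\emptyset \ne \tau \subseteq U$ and $\sigma\cup\tau \in \Sigma$. Order $V$ and $U$ linearly, and give each product its staircase triangulation. This yields a triangulation $\Gamma$ of $f^{-1}(1/2)$. Its vertices are the pairs $(v,u) \in V\times U$ that are edges of $\Sigma$. A set of such pairs is a face if and only if it is a chain in the product order and all its entries together form a face of $\Sigma$. Both conditions can be checked on two pairs at a time. Thus $\Gamma = \Ind(G)$ for a graph $G$ that is computable in polynomial time from the 1-skeleton of $\Sigma$.

The open subset $f^{-1}((0,1))$ of the sphere is homeomorphic to $|\Gamma|\times(0,1)$. So $|\Gamma|$ has the local homology of a $(D-2)$-manifold at every point. Equivalently, the link of each nonempty face $\rho$ has the homology of a sphere of dimension $D-2-|\rho|$. In particular, $\Gamma$ is pure of dimension $D-2$.

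The sets $\{f \ge 1/2\}$ and $\{f \le 1/2\}$ deformation retract onto $\Sigma[V]$ and $\Sigma[U]$. We therefore have the Mayer--Vietoris sequence
$$\dots \to \HH_{i+1}(\Sigma) \to \HH_i(\Gamma) \to \HH_i(\Ind(H))\oplus\HH_i(\Sigma[U]) \to \HH_i(\Sigma) \to \cdots.$$
Proper subcomplexes of $\Sigma$ have no homology in degree $D-1$, so $\HH_{D-2}(\Gamma) \ne 0$. Hence $\Gamma$ is not a cone, and $G$ has no isolated vertices.

If $\Ind(H)$ is acyclic, then so is $\Sigma[U]$, by Alexander duality. In this case $\Gamma$ has the homology of a $(D-2)$-sphere, which proves (1). Under the hypothesis of (2) we have $\HH_{j-1}(\Sigma) = 0$. Thus $\HH_{j-1}(\Gamma) \ne 0$, and (\ref{eq.depth}) applies.
\end{proof}

\begin{thm}\label{thm.sim}
From a circuit $C$ of size $g$ one can construct, in polynomial time, an unmixed graph $G_1$ on $O(g^4)$ vertices, a graph $G_2$ on $O(g^2)$ vertices, and the numbers $\mc(G_1)$ and $\nu(G_2)$, such that the following hold over every field $K$.
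\begin{enumerate}
\item If $\Id - A_C$ is invertible over $K$, then $G_1$ is Gorenstein, $\pd(G_1) = \mc(G_1)$, and $\reg(G_2) = \nu(G_2)$.
\item Otherwise $G_1$ is not Cohen--Macaulay, $\pd(G_1) > \mc(G_1)$, and $\reg(G_2) = \nu(G_2)+1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $H$ be the graph of the cubical system given by Lemma \ref{lem.program}. It has $N = O(g^2)$ vertices and $O(g^2)$ edges, and $m+q < N-1$. Let $G_1$ be the graph obtained from Proposition \ref{prop.mfd} with $D = N$. Then $\mc(G_1) = |V_{G_1}| - (D-1)$, and the statements on $G_1$ follow from Proposition \ref{prop.H}.

Let $H'$ be the disjoint union of $H$ and the 5-cycle $C_5$. Both $\reg$ and $\nu$ are additive over disjoint unions, and $\reg(C_5) = 2$, $\nu(C_5) = 1$. Put $r = m+q+1$. By Proposition \ref{prop.H} we have $\reg(H') \le r$ in case (1) and $\reg(H') = r+1$ in case (2). In both cases $\nu(H') \le \reg(H)+1 \le r$.

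Form $G_2$ by adding $r$ disjoint edges to $H'$ and joining each of the $2r$ new vertices to every vertex of $H'$. An induced matching with at least two edges lies within one of the two parts, so $\nu(G_2) = r$. The complex $\Ind(G_2)$ is the disjoint union of the independence complexes of the two parts. Hence $\reg(G_2) = \max\{r,\reg(H')\}$ by (\ref{eq.reg}).
\end{proof}

We can now prove our first main result.

\begin{thm}\label{thm.pspace}
Fix any field $K$. Each of the following properties of a graph $G$ is \PS-complete to decide:
\begin{enumerate}
\item $\pd(G) = \mc(G)$;
\item $\reg(G) = \nu(G)$;
\item $G$ is Cohen--Macaulay;
\item $G$ is sequentially Cohen--Macaulay;
\item $G$ is Gorenstein.
\end{enumerate}
The same holds for the inequalities $\pd(G) \le k$ and $\reg(G) \le k$, with $k$ part of the input.
\end{thm}

\begin{proof}
By Proposition \ref{prop.in}, only hardness remains. Take a deterministic Turing machine that decides a given language in polynomial space, and fix an input. Encode configurations as words in $\{0,1\}^t$, with $t$ polynomial in the length of the input, and let $y_0$ be the initial configuration. The one-step map extends to a function $\mu:\{0,1\}^t\to\{0,1\}^t$ that fixes the halting configurations and has a circuit constructible in polynomial time. The machine halts within $2^t-1$ steps.

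Consider the directed graph on the pairs $(k,y)$, with $0 \le k < 2^t$ and $y \in \{0,1\}^t$, whose arcs are
\begin{align*}
(k,y) &\to (k+1,\mu(y)) && \text{for } k < 2^t-1,\\
(2^t-1,y) &\to (0,y_0) && \text{if $y$ is not an accepting configuration.}
\end{align*}
Its adjacency matrix is $A_C$ for a circuit $C$ constructible in polynomial time. Every directed cycle passes through $(0,y_0)$, so there is a cycle if and only if the input is rejected.

If the input is accepted, then $A_C$ is nilpotent and $\Id - A_C$ is invertible. If it is rejected, consider the indicator function of the vertices from which an infinite walk starts. It is nonzero, and it is fixed by $A_C$ because all out-degrees are at most 1. Thus $\Id - A_C$ is invertible over $K$ if and only if the input is accepted. Theorem \ref{thm.sim} now gives all the reductions. For (4), recall that $G_1$ is unmixed. For the last assertion, take $k = \mc(G_1)$ or $k = \nu(G_2)$.
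\end{proof}

The same proof shows that even a very rough estimate of the depth is hard to obtain.

\begin{corollary}
Fix $\varepsilon > 0$. Among unmixed graphs on $n$ vertices with $\dim S/I(G) \ge n^{1-\varepsilon}$, it is \PS-hard to distinguish the Gorenstein graphs from those with $\depth S/I(G) \le n^\varepsilon$.
\end{corollary}

\begin{proof}
In the construction of $G_1$ take $D = N^c$ for a constant $c \ge 2$. Then $N^c-1 \le n \le 3N^{c+1}$ and the dimension is $N^c-1$. If the input is rejected, the depth is at most $m+q \le N$. It remains to take $c$ large in terms of $\varepsilon$.
\end{proof}

\begin{corollary}\label{cor.char}
For every integer $T \ge 2$ there is a graph on $O(\log^4 T)$ vertices which is Gorenstein if $\chr K = 0$ or $\chr K > T$, and is not Cohen--Macaulay otherwise.
\end{corollary}

\begin{proof}
Consider the directed graph on the pairs $(j,i)$ with $1 \le i \le j \le T$. Its arcs are all $(j,i)\to(j+1,i')$, all $(T,i)\to(1,1)$, and a loop at $(1,1)$. Write $i$ and $j$ in binary, and regard the unused words as vertices without arcs. The adjacency matrix is then $A_C$ for a circuit $C$ of size $O(\log T)$.

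The equations $c = A_Cc$ at the vertices other than $(1,1)$ say that $c$ vanishes on the unused words and that $c(j,i) = (T!/j!)\,c(1,1)$ for $j \ge 2$. The equation at $(1,1)$ then becomes $T!\,c(1,1) = 0$. So $\Id - A_C$ is invertible if and only if $T! \ne 0$ in $K$. Apply Theorem \ref{thm.sim}.
\end{proof}

\section{Minimal vertex covers and linear resolutions}\label{sec.alg}
The graphs $G_1$ above have exponentially many minimal vertex covers. We now show that the Cohen--Macaulay property is easy to test in terms of the number of covers.

Let $\Delta \ne \{\emptyset\}$ be a simplicial complex on $[n]$, given by its facets. After extending $K$, we may choose distinct elements $t_1,\dots,t_n \in K$. Fix $d$ such that $\Delta$ has $m \ge 1$ facets of size $d$. With the notation of Definition \ref{def.scm}, put
$$I = I_d, \qquad I' = I_{d+1}, \qquad M = I'/I.$$
A face has \emph{level} $d$ if the largest facets containing it have size $d$. The monomials whose support is a face of level $d$ form a $K$-basis of $M$. So the Hilbert series of $M$ is $h(z)/(1-z)^d$, where
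\begin{equation}\label{eq.h}
h(z) = \sum_{\sigma \text{ of level } d} z^{|\sigma|}(1-z)^{d-|\sigma|}.
\end{equation}

\begin{defn}
For a facet $F$ of size $d$, let $p_F \in K^n$ be the point whose $i$th coordinate is
$$\prod_{j \in F\setminus\{i\}}(t_i-t_j)^{-1} \ \text{ if } i \in F, \qquad\text{and}\qquad 0 \ \text{ if } i \notin F.$$
Let $\ev: M \to K^m$ be evaluation at these $m$ points, and let $U_k = \ev(M_k)$.
\end{defn}

Put $\theta_j = \sum_{i=1}^n t_i^{j-1}x_i$ for $j = 1,\dots,d$. Lagrange interpolation gives
\begin{equation}\label{eq.fiber}
\theta_1(p_F) = \dots = \theta_{d-1}(p_F) = 0 \quad\text{and}\quad \theta_d(p_F) = 1.
\end{equation}
Multiplication by $\theta_d$ shows that $U_{k-1} \subseteq U_k$. Also $U_d = K^m$, because $\ev(x_F)$ is nonzero exactly in the coordinate $F$.

The proof of the next theorem is modelled on Saito's freeness criterion \cite{Sa}. In spirit the result is close to the theorem of \cite{GGHOPV}, by which the first Hilbert coefficient of a parameter ideal detects whether an unmixed local ring is Cohen--Macaulay.

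\begin{thm}\label{thm.crit}
Let $f$ be the number of faces of level $d$ and size $d-1$. Then
$$\sum_{k=0}^{d-1}\dim_K U_k \le f,$$
with equality if and only if $M$ is Cohen--Macaulay. In that case evaluation induces an isomorphism $M/(\theta)M \cong \bigoplus_k U_k/U_{k-1}$, and $h(z) = \sum_k \dim_K(U_k/U_{k-1})z^k$.
\end{thm}

\begin{proof}
Let $R = K[\theta_1,\dots,\theta_d]$. By the Vandermonde determinant, restriction maps $R$ isomorphically onto $K[x_i \mid i \in F]$ for each facet $F$ of size $d$. The module $M$ embeds in the direct sum of these rings, which is $R^m$. So $M$ is a finitely generated torsion-free $R$-module, and it is Cohen--Macaulay if and only if it is free over $R$. By (\ref{eq.fiber}), the map $\ev$ is the restriction of the specialization $R^m \to K^m$ at $\theta = (0,\dots,0,1)$.

Choose homogeneous $u_1,\dots,u_m \in M$ such that, for each $k$, the vectors $\ev(u_l)$ with $\deg u_l \le k$ form a basis of $U_k$. The determinant of $u_1,\dots,u_m \in R^m$ has a nonzero specialization. Hence these elements form a basis of a free submodule $N \subseteq M$. With $g(z) = \sum_l z^{\deg u_l}$, we have
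$$g(1) = h(1) = m, \qquad g'(1) = dm - \sum_{k<d}\dim_K U_k, \qquad h'(1) = dm - f.$$
The Hilbert series of $M/N$ is therefore $e(z)/(1-z)^{d-1}$, where $e(z) = (h(z)-g(z))/(1-z)$ is a polynomial and
$$e(1) = f - \sum_{k<d}\dim_K U_k.$$
This number is nonnegative, and it vanishes if and only if $M/N$ is zero or has dimension less than $d-1$.

Suppose that $e(1) = 0$. Then $M_{\mathfrak p} = N_{\mathfrak p}$ for every prime $\mathfrak p$ of height one in $R$. Since $M$ is torsion-free and $N$ is free over the normal domain $R$, we get $M \subseteq \bigcap_{\mathfrak p} N_{\mathfrak p} = N$. So $M$ is free.

Conversely, suppose that $M$ has a homogeneous $R$-basis $b_1,\dots,b_m$. By (\ref{eq.fiber}), $U_k$ is spanned by the vectors $\ev(b_l)$ with $\deg b_l \le k$. As $U_d = K^m$, the $m$ vectors $\ev(b_l)$ are linearly independent. We may thus take $u_l = b_l$. This gives $g = h$, $e(1) = 0$, and the stated isomorphism.
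\end{proof}

For a pure complex $M = K[\Delta]$, and the criterion takes the following form.

\begin{corollary}\label{cor.pure}
Let $\Delta$ be a pure complex with facets of size $d$, and let $\mathrm{HF}$ be the Hilbert function of the set of points $[p_F] \in \mathbb{P}^{n-1}$. Then $\Delta$ is Cohen--Macaulay over $K$ if and only if $\mathrm{HF}(0)+\dots+\mathrm{HF}(d-1)$ equals the number of faces of size $d-1$.
\end{corollary}

\begin{example}
Let $d = 2$, so that $\Delta$ is a graph, say with $n$ vertices and $c$ components. Up to scalars, the points $p_F$ are the columns of its oriented incidence matrix. Hence $\mathrm{HF}(0)+\mathrm{HF}(1) = 1+(n-c)$, which equals $n$ exactly when $\Delta$ is connected.
\end{example}

In the algorithms below we work over $\mathbb{Q}$ with $t_i = i$ if $\chr K = 0$. Otherwise we work over the smallest field of the same characteristic with at least $n$ elements. The next lemma is a version of the Buchberger--M\"oller algorithm \cite{MB}.

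\begin{lemma}\label{lem.basis}
Given the facets of $\Delta$ and the minimal generators of $I'$, one can decide in polynomial time whether $M$ is Cohen--Macaulay. If it is, one can also compute $h(z)$, a basis of $B = M/(\theta)M$, the matrices of $x_1,\dots,x_n$ on $B$, and the class in $B$ of any given monomial of $I'$.
\end{lemma}

\begin{proof}
We choose the elements $u_l$ of the preceding proof to be monomials, in degrees $k = 0,1,\dots,d$ successively. Modulo $U_{k-1}$, the space $U_k$ is spanned by the evaluations of the generators of $I'$ of degree $k$ and of the monomials $x_iu_l$ with $\deg u_l = k-1$. Gaussian elimination selects the new $u_l$ among these. The number $f$ is found by inspecting at most $dm$ sets, and Theorem \ref{thm.crit} then decides whether $M$ is Cohen--Macaulay.

If it is, the class of a monomial $u$ of degree $k$ is that of $\ev(u)$ in $U_k/U_{k-1}$, which is zero for $k > d$. This also gives the matrices. All linear systems used have as entries the values of monomials of degree at most $d$ at the points $p_F$, and these have polynomial bit length.
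\end{proof}

This settles the pure case, where $I' = S$. To go from one level to the next in a nonpure complex, we need the generators of $I$.

\begin{lemma}\label{lem.gens}
Suppose that $M$ is Cohen--Macaulay. Then $I$ has at most $nm$ more minimal generators than $I'$. They can be computed in polynomial time from the facets of $\Delta$ and the minimal generators of $I'$.
\end{lemma}

\begin{proof}
The sequence $\theta$ is $M$-regular and $\dim_K B = m$. So $\Tor_1^S(M,K) \cong \Tor_1^{S/(\theta)}(B,K)$ has dimension at most $nm$, as the Koszul complex shows. The exact sequence $\Tor_1^S(M,K) \to I/\mm I \to I'/\mm I'$ gives the bound. Note also that the list of facets tells us whether a given monomial lies in $I$.

\smallskip
\noindent\textbf{Claim.} Given the generators of a squarefree monomial ideal $L \subseteq I$ and a set $\sigma \subseteq [n]$, one can decide in polynomial time whether $L : x_\sigma = I : x_\sigma$.

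\smallskip
\noindent\textit{Proof of Claim.} The ideals $I : x_\sigma$ and $I' : x_\sigma$ are obtained by keeping only the facets that contain $\sigma$. Their quotient is extended from the polynomial ring in the variables outside $\sigma$, and it agrees with $M$ after $x_\sigma$ is inverted. Hence it is zero or Cohen--Macaulay. Generators of $I' : x_\sigma$ and $L : x_\sigma$ are read off from those of $I'$ and $L$. It therefore suffices to treat $\sigma = \emptyset$, allowing $M = 0$.

If some minimal generator of $I'$ lies in $I\setminus L$, then $L \ne I$. Otherwise let $g_1,\dots,g_s$ be the minimal generators of $I'$ outside $I$. They minimally generate both $I'/L$ and $M$. If $s = 0$ then $L = I$, so assume $s \ge 1$. Let $P = \bigoplus_a Se_a$, and let $Z_L \subseteq Z_I \subseteq \mm P$ be the kernels of the maps $P \to I'/L$ and $P \to M$ given by $e_a \mapsto g_a$. Then $L = I$ if and only if $Z_L = Z_I$. The module $Z_L$ is generated by the elements
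\begin{equation}\label{eq.syz}
\frac{\operatorname{lcm}(g_a,g_b)}{g_a}e_a - \frac{\operatorname{lcm}(g_a,g_b)}{g_b}e_b \qquad\text{and}\qquad \frac{\operatorname{lcm}(g_a,v)}{g_a}e_a,
\end{equation}
where $v$ runs over the generators of $L$.

Let $Y = Z_I+(\theta)P$, the kernel of $P \to B$. Since $\theta$ is $M$-regular, $Z_I\cap(\theta)P = (\theta)Z_I$. By Nakayama's lemma, $Z_L = Z_I$ if and only if $Z_L+(\theta)P = Y$. This holds if and only if the elements (\ref{eq.syz}) and the $\theta_je_a$ span $Y/\mm Y$. As $Y \subseteq \mm P$, we have
$$Y/\mm Y \cong \Tor_1^S(B,K) \cong \ker(B^n \to B)\big/\operatorname{im}\big(B^{\binom n2}\to B^n\big),$$
where the maps are the Koszul differentials. Under this isomorphism $\sum_i x_iy_i$, with $y_i \in P$, goes to the class of $(\bar y_1,\dots,\bar y_n) \in B^n$. By Lemma \ref{lem.basis}, the spanning condition is a rank computation of polynomial size. $\blacksquare$

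\smallskip
Start with $L = 0$. As long as $L \ne I$, begin with $\sigma = \emptyset$ and add vertices to $\sigma$ one at a time, keeping $L : x_\sigma \ne I : x_\sigma$, until no vertex can be added. There is then a monomial $x_\tau \in (I : x_\sigma)\setminus(L : x_\sigma)$ with $\tau\cap\sigma = \emptyset$. Any vertex of $\tau$ could be added to $\sigma$. So $\tau = \emptyset$, that is, $x_\sigma \in I\setminus L$. Remove variables from $x_\sigma$ until it is a minimal generator of $I$. It still lies outside $L$, and we add it to $L$. Each round finds a new minimal generator of $I$ and uses the Claim $O(n^2)$ times.
\end{proof}

We are ready for our second main result.

\begin{thm}\label{thm.alg}
Fix any field $K$. There are deterministic algorithms for the following tasks.
\begin{enumerate}
\item Given the facets of a simplicial complex, decide whether it is Cohen--Macaulay and whether it is sequentially Cohen--Macaulay, in time polynomial in the numbers of vertices and facets.
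\item Given the generators of a monomial ideal, decide whether it has a linear resolution and whether it is componentwise linear, and if so compute its graded Betti table, in time polynomial in the numbers of variables and generators and in the largest degree of a generator.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Go through the facet sizes $d$ in decreasing order, starting with $I' = S$. Test $I_{d+1}/I_d$ by Lemma \ref{lem.basis}. If it is not Cohen--Macaulay, then $\Delta$ is not sequentially Cohen--Macaulay. If it is, compute the generators of $I_d$ by Lemma \ref{lem.gens} and continue. If $\Delta$ has $b$ facets, every ideal $I_d$ computed in this way has at most $1+nb$ minimal generators. So the total time is polynomial. Finally, $\Delta$ is Cohen--Macaulay if and only if it is pure and passes the test.

(2) Let $\fa$ be the ideal, and let $\fa_{\le j}$ be the ideal generated by its minimal generators of degree at most $j$. The elements of degree $j$ in $\fa$ generate the truncation of $\fa_{\le j}$ in degrees at least $j$. This truncation has a linear resolution if and only if $\reg \fa_{\le j} \le j$ \cite{EG}. Thus $\fa$ is componentwise linear if and only if $\reg\fa_{\le j} \le j$ for all $j$. Polarization preserves graded Betti numbers and commutes with forming $\fa_{\le j}$, so we may assume that $\fa$ is squarefree. After adding an unused variable, the complements of the supports of its minimal generators are the facets of a complex $\Delta \ne \{\emptyset\}$. By the duality recalled in Section \ref{sec.prelim}, part (1) decides both properties.

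Suppose that $\fa$ is componentwise linear. Let $j$ be the degree of a minimal generator, let $d = n-j$, and let $h$ be the polynomial (\ref{eq.h}), which Lemma \ref{lem.basis} computes. A monomial lies in $\fa_{\le j}\setminus\fa_{\le j-1}$ exactly when the complement of its support is a face of level $d$. Hence the Hilbert series of $\fa_{\le j}/\fa_{\le j-1}$ is
$$\sum_{\sigma\text{ of level }d}\Big(\frac{z}{1-z}\Big)^{n-|\sigma|} = \frac{z^jh(1-z)}{(1-z)^n}.$$
For every $k$, the Koszul complex shows that $\beta_{i,i+l}(\fa_{\le k}) = \beta_{i,i+l}(\fa)$ for $l \le k$, while $\beta_{i,i+l}(\fa_{\le k}) = 0$ for $l > k$ by the bound on the regularity. So the numerator above equals $\sum_i(-1)^i\beta_{i,i+j}(\fa)z^{i+j}$. That is,
$$\sum_i\beta_{i,i+j}(\fa)z^i = h(1+z).$$
If $j$ is not the degree of a minimal generator, then $\fa_{\le j} = \fa_{\le j-1}$ and the corresponding row is zero. This determines the Betti table.
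\end{proof}

Applied to $\Ind(G)$, part (1) decides whether $G$ is (sequentially) Cohen--Macaulay in time polynomial in $n$ and the number of minimal vertex covers.

By Theorem \ref{thm.alg}, it is easy to decide whether a monomial ideal generated in one degree has the smallest possible regularity. By Theorem \ref{thm.pspace}, computing the regularity is \PS-hard already in degree 2. We do not know where the transition takes place.

\begin{problem}
Fix $k \ge 1$. Given a squarefree monomial ideal $\fa$ generated in a single degree $j$, what is the complexity of deciding whether $\reg\fa \le j+k$?
\end{problem}

\end{document}
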